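# An exact criterion for the Ruelle–Perron–Frobenius theorem for random interval maps with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atnip, Froyland, González-Tokman and Vaienti proved a quenched Ruelle–Perron–Frobenius (RPF) theorem for random piecewise monotone maps with holes under three quantitative hypotheses. We replace these by a condition that is necessary and sufficient, and we allow countably many branches. The criterion follows from a structure theorem that assumes only a pressure gap. If the top Lyapunov exponent has multiplicity $d$, there are $d$ mutually singular, exponentially mixing random measures, permuted by the dynamics, and they generate all equilibrium states. We also prove the escape rate formula under the pressure gap, and Bowen's formula without large images or bounded distortion.

## 1. Setting and results

### 1.1 Setting

Let $\sigma$ be an invertible ergodic measure-preserving map of a standard probability space $(\Omega,m)$. (Jointly measurable data always factor through a standard base.) Let $I=[0,1]$. Intervals may be of any type, including single points. For each $\omega$ we are given:

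- a finite or countable family $\mathcal Z_\omega$ of disjoint intervals;
- a map $T_\omega:I\to I$, continuous and strictly monotone on each of them;
- a weight $g_\omega\ge0$ that vanishes outside their union.

All these data are Borel in $(\omega,x)$. The hole is $H_\omega=\{g_\omega=0\}$. Put
$$T^n_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega,\qquad g^{(n)}_\omega=\prod_{i<n}g_{\sigma^i\omega}\circ T^i_\omega,\qquad L^n_\omega f(x)=\sum_{T^n_\omega y=x}g^{(n)}_\omega(y)f(y).$$
Let $\mathcal Z^n_\omega$ be the family of $n$-cylinders. The survivor sets are $X_{\omega,n}=\{g^{(n)}_\omega>0\}$ and $X_\omega=\bigcap_nX_{\omega,n}$. For a scalar function $\lambda$, write $\lambda^{(n)}_\omega=\prod_{i<n}\lambda_{\sigma^i\omega}$.

For an interval $A$ let $\|f\|_A=\sup_A|f|+\operatorname{var}_Af$. Let $BV$ be the Banach algebra of everywhere defined real functions with $\|f\|:=\|f\|_I<\infty$. Put $S_n(\omega)=\sum_{Z\in\mathcal Z_\omega^n}\|g^{(n)}_\omega\|_Z$. Our only standing assumption is
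$$\log^+S_1\in L^1(m).\tag{Int}$$
By Kingman's theorem, the limits
$$\theta=\lim\tfrac1n\log\|g^{(n)}_\omega\|_\infty\ \le\ P=\lim\tfrac1n\log\|L^n_\omega1\|_\infty$$
exist and are almost surely constant. For a sequence of functions put $\chi(u_n)=\limsup\frac1n\log\|u_n\|_\infty$. Statements about $\omega$ are meant almost surely.

The system has the **RPF property** if there are measurable families of numbers $\lambda_\omega>0$ with $\log\lambda\in L^1$, non-atomic probabilities $\nu_\omega$ and functions $q_\omega\in BV$, together with $\kappa\in(0,1)$ and $C(\omega)<\infty$, such that for all $f\in BV$ and $n\geq 0$
$$\nu_{\sigma\omega}(L_\omega f)=\lambda_\omega\nu_\omega(f),\qquad L_\omega q_\omega=\lambda_\omega q_{\sigma\omega},\qquad\nu_\omega(q_\omega)=1,$$
$$\big\|L^n_\omega f/\lambda^{(n)}_\omega-\nu_\omega(f)q_{\sigma^n\omega}\big\|_\infty\le C(\omega)\kappa^n\|f\|.\tag{1}$$
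A random probability measure satisfying the first identity with positive multipliers is called *conformal*.

### 1.2 Previous results

Following Liverani and Maume-Deschamps [6], the paper [1] (also Chapter 1 of [2]) uses
$$\Lambda_\omega(f)=\lim_n\inf_{\{L^n_\omega1>0\}}\frac{L^n_\omega f}{L^n_\omega1},\qquad\rho_\omega=\Lambda_{\sigma\omega}(L_\omega1).$$
It cuts $X_{\omega,n}$ into finitely many monotonicity intervals $Z$ with $\operatorname{var}_Zg^{(n)}_\omega\le2\|g^{(n)}_\omega\|_\infty$, and calls $Z$ *bad* if $\Lambda_\omega(1_Z)=0$. Let $\xi^{(n)}_\omega$ be the length of the longest run of consecutive bad intervals. Let $\delta_{\omega,n}$ be the least value of $\Lambda_\omega(1_Z)$ over the other intervals. The main theorem of [1] is an RPF theorem for finitely branched maps under the hypotheses
$$\text{(Q1) }\ \theta+\limsup\tfrac1n\log\xi^{(n)}_\omega<\int\log\rho\,dm,\qquad\text{(Q2) }\log\xi^{(n)}\in L^1,\qquad\text{(Q3) }\log\delta_{\cdot,n}\in L^1.$$
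Bowen's formula in [1, 2] also requires bounded distortion and two large image conditions.

Nan [5] extended the RPF theorem to countably many branches, keeping hypotheses of the form (Q1)–(Q3). The paper [3] requires instead a full branch in every fibre and a strongly contracting potential. Closed covering systems are treated in [4]. All of these are sufficient conditions. The introduction of [3] notes that no decomposition of random systems into irreducible components is available.

Without irreducibility, the deterministic spectral theory is due to Baladi and Keller [7], and the deterministic dimension formula to Raith [8]. Buzzi [9] proved that closed random Lasota–Yorke maps have finitely many ergodic absolutely continuous invariant measures. For factors of shifts of finite type, Antonioli, Hong and Quas [10] showed that the top Lyapunov multiplicity counts relative equilibrium states with multiplicity. Theorem 2 is a non-Markov counterpart of their result.

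### 1.3 New results

Consider the following conditions.

- **(Gap)** $\theta<P$.
- **(Irr)** For every interval $J$, either $\chi(L^n_\omega1_J)<P$ or $\chi\big(1_{\{L^n_\omega1_J=0\}}L^n_\omega1\big)<P$.
- **(Cov)** For every interval $J$ with $\chi(L^n_\omega1_J)=P$, there is $n$ with $\{L^n_\omega1_J>0\}=\{L^n_\omega1>0\}$.

The set $\{L^n_\omega1_J>0\}$ is the surviving image $T^n_\omega(J\cap X_{\omega,n})$. The equality in (Cov) therefore persists for larger $n$, and under (Gap) it implies (Irr). No bound on covering times is required.

**Theorem 1.** *The RPF property holds if and only if (Gap) and (Irr) hold. In that case:*

1. *$\int\log\lambda\,dm=P$, $q_\omega\ge0$ and $\nu_\omega(X_\omega)=1$. Estimate (1) holds in the $BV$ norm, with $C$ tempered.*
2. *$\nu$ is the only conformal measure with $\int\log\lambda\,dm=P$. Under (Cov) it is the only conformal measure.*
3. *$q$ is the only measurable $BV$ family with $L_\omega q_\omega=\lambda_\omega q_{\sigma\omega}$ and $\nu_\omega(q_\omega)=1$.*
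4. *$\mu=q\nu$ is invariant and ergodic, and has exponential decay of correlations.*

Section 8 shows that the hypotheses of [1] imply (Int), (Gap) and (Cov), and that Theorem 1 is strictly more general.

An invariant measure is a measurable family of probabilities with $(T_\omega)_*\eta_\omega=\eta_{\sigma\omega}$. Call it *admissible* if $\log g\in L^1(\eta)$. Its fibre entropy is $h(\eta)=\lim\frac1n\operatorname{Ent}(\eta_\omega,\mathcal Z^n_\omega)$, where $\operatorname{Ent}$ is Shannon entropy. An *equilibrium state* is an admissible $\eta$ with $h(\eta)+\int\log g\,d\eta=P$.

**Theorem 2.** *Assume (Gap). There are an integer $d\ge1$, a number $\kappa<1$ and a tempered function $C$ with the following properties.*

*(a) The space $\{f\in BV:\chi(L^n_\omega f)<P\}$ is the kernel of an equivariant projection $\Pi_\omega$ of rank $d$, and $\|L^n_\omega(1-\Pi_\omega)\|\le C(\omega)\kappa^ne^{nP}$.*

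*(b) There are measurable, mutually singular, non-atomic probabilities $\mu_{\omega,1},\dots,\mu_{\omega,d}$ on $X_\omega$, and permutations $\pi_\omega$, with $(T_\omega)_*\mu_{\omega,i}=\mu_{\sigma\omega,\pi_\omega i}$. For $f\in BV$, the eigenvalues of $v\mapsto\Pi_\omega(fv)$ on the range of $\Pi_\omega$ are $\mu_{\omega,1}(f),\dots,\mu_{\omega,d}(f)$. For bounded Borel $F$,*
$$|\mu_{\omega,i}(f\cdot F\circ T^n_\omega)-\mu_{\omega,i}(f)\,\mu_{\omega,i}(F\circ T^n_\omega)|\le C(\omega)\kappa^n\|f\|\,\|F\|_\infty.$$

*(c) Every admissible $\eta$ satisfies $h(\eta)+\int\log g\,d\eta\le P$. The equilibrium states are exactly the admissible measures of the form*
$$\eta_\omega=\sum_ip_i(\omega)\mu_{\omega,i},\qquad p_{\pi_\omega i}(\sigma\omega)=p_i(\omega),\tag{2}$$
*where $p$ is a measurable probability vector. At most $d$ of them are ergodic.*

*(d) If $\log^+\#\mathcal Z_\omega\in L^1$, all measures (2) are admissible. Equilibrium states then exist, and the ergodic ones correspond bijectively to the ergodic components of $(\omega,i)\mapsto(\sigma\omega,\pi_\omega i)$.*

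Under (Gap) alone there may be no conformal measure (Example 3).

**Theorem 3.** *(a) Assume (Gap). Suppose $g=g^c1_{I\setminus H}$, where the weight $g^c$ has a conformal measure $\nu^c$ with fibres of full support and multipliers satisfying $\log\lambda^c\in L^1$. Then*
$$-\lim\tfrac1n\log\nu^c_\omega(X_{\omega,n})=\int\log\lambda^c\,dm-P.$$
*If (Irr) also holds, the normalization of $1_{I\setminus H_\omega}q_\omega\nu^c_\omega$ is conditionally invariant and has the same escape rate.*

*(b) Suppose $H_\omega=I\setminus\bigcup\mathcal Z_\omega$ and $X_\omega\ne\emptyset$. Suppose each branch is Lipschitz with $|T'_\omega|=e^{\varphi_\omega}$ a.e., where $\varphi$ is jointly Borel and*
$$\log^+\#\mathcal Z_\omega,\quad\|\varphi_\omega\|_\infty,\quad\log^+\operatorname{var}\varphi_\omega\quad\text{are integrable.}$$
*Let $P(t)$ and $\theta(t)$ correspond to the weight $g_t=1_{I\setminus H}e^{-t\varphi}$. Assume expansion on average, that is, $\theta(1)<0$. Then $P(t)$ has a unique zero $t_*\ge0$, and the Hausdorff and box dimensions of $X_\omega$ both equal $t_*$.*

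The main step is to put the cocycle in triangular form over an ergodic extension of the base, using order ideals of $BV$. Ideals and lattices are classical tools for a single positive operator [11]. Our variation estimates follow Rychlik and [7]. Section 5.3 uses the classical view of equilibrium states as tangents to the pressure.

## 2. Preliminaries

### 2.1 Measurability

Encode $f\in BV$ by two objects: the $L^1$ class of $f^\circ(x)=f(x+)$, where $f^\circ(1)=f(1-)$, and the finite atomic measure $\sum_x(f-f^\circ)(x)\delta_x$. This makes $BV$ a standard Borel space. By the Fubini and Lusin–Novikov theorems, a map $s\mapsto f_s$ from a standard Borel space is Borel if and only if $(s,x)\mapsto f_s(x)$ is Borel.

Hence the norms, the algebraic and lattice operations, and $(\omega,f)\mapsto L_\omega f$ are Borel. So are norm limits of Borel maps. Suprema and dimensions over Borel families of subspaces are universally measurable, and measurable selections exist by the Jankov–von Neumann theorem [12]. These become Borel after an invariant null set is deleted. We use these facts without further comment.

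### 2.2 Rates

A function $C\ge0$ is *tempered* if $\log^+C(\sigma^k\omega)=o(|k|)$. A family $a_n(\omega)\ge0$ has *rate $\le\alpha$* if, for every $\epsilon>0$,
$$\sup_{k\in\mathbb Z,\ n\ge0}a_n(\sigma^k\omega)\,e^{-n\alpha-\epsilon(n+|k|)}<\infty.$$
Rate bounds add under products and are unaffected by tempered factors. If $a$ and $b$ have rate $\le\alpha$, so does $\sum_{j\le n}a_{n-j}(\sigma^j\omega)b_j(\omega)$. A family of negative rate has a tempered sum.

**Lemma 4.** *(a) If $\phi\in L^1$, then $e^\phi$ is tempered and $\exp\sum_{j<n}\phi\circ\sigma^j$ has rate $\le\int\phi$.*

*(b) If $a_n$ is measurable and submultiplicative, $\log^+a_1\in L^1$, and $\lim\frac1n\log a_n\le\alpha\in\mathbb R$, then $a_n$ has rate $\le\alpha$.*

*(c) Let $a>0$ be measurable, and suppose $\log(a\circ\sigma/a)$ has integrable positive or negative part. Then it is integrable with mean zero, and $a$ and $1/a$ are tempered.*

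*Proof.* Part (a) is Birkhoff's theorem for $\sigma^{\pm1}$.

For (b), choose $M$ and an integrable $b\ge\frac1M\log a_M$ with $\int b<\alpha+\epsilon$. Average over the $M$ ways of cutting $[0,n)$ into consecutive blocks of length $M$ and two shorter ends. For $n\ge2M$ this gives
$$\log a_n\le\sum_{j=0}^{n-M}b\circ\sigma^j+\sum_{j<M}\big(\log^+a_1\circ\sigma^j+\log^+a_1\circ\sigma^{n-1-j}\big).$$
Now apply (a).

In (c), $\frac1n\log a(\sigma^n\omega)$ tends to the mean by Birkhoff's theorem. Poincaré recurrence forces the limit to be zero. The same applies to $\sigma^{-1}$. ∎

### 2.3 Variation estimates

We often omit fibre subscripts. If an interval $A$ lies in an $n$-cylinder, then $L^n(1_Af)$ is a monotone reparametrization of $g^{(n)}f|_A$, extended by zero. Thus
$$\|g^{(n)}f\|_A\le\|L^n(1_Af)\|\le3\|g^{(n)}\|_A\|f\|_A.\tag{3}$$
In particular $\|L^n\|\le3S_n$. The sequence $S_n$ is submultiplicative.

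Fix a real $\beta>\theta$. By Kingman's theorem and monotone convergence, we can choose $M$ and then $\epsilon>0$ such that $r_\omega=\|g^{(M)}_\omega\|_\infty+\epsilon$ satisfies $\int\log(36r)<M\beta$. The map $\sigma^M$ has finitely many ergodic components. Fix one, $\Omega_0$, on which
$$\text{the mean of }\log(36r)\text{ is less than }M\beta.\tag{4}$$

Cut each $Z\in\mathcal Z^M_\omega$ along the level sets of $x\mapsto\lfloor\operatorname{var}_{Z\cap[0,x]}(g^{(M)})/r\rfloor$. This gives at most $1+\operatorname{var}_Z(g^{(M)})/r$ intervals $A$. They satisfy
$$\|g^{(M)}\|_A\le2r,\qquad\sum_{A\subset Z}\|g^{(M)}\|_A\le2\|g^{(M)}\|_Z.$$
Let $x_A$ be the midpoint of $A$, and put $a_A=\|L^M1_A\|$. By (3),
$$\sum_Aa_A\le6S_M,\qquad\sum_A\big\|L^M\big(1_A(f-f(x_A))\big)\big\|\le12r\operatorname{var}f.\tag{5}$$

**Lemma 5.** *With or without (Gap), $\lim\frac1n\log S_n=\lim\frac1n\log\|L^n_\omega\|=P$.*

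*Proof.* We have $\|L^n1\|_\infty\le\|L^n\|\le3S_n$. For the reverse bound, apply (5) in the fibre $\sigma^n\omega$ to each $f=L^n_\omega1_Z$ with $Z\in\mathcal Z^n_\omega$. These functions are nonnegative and sum to $L^n_\omega1$. Summing over $Z$ and using (3) gives
$$S_{n+M}(\omega)\le36\,r_{\sigma^n\omega}S_n(\omega)+6S_M(\sigma^n\omega)\|L^n_\omega1\|_\infty.$$
Take $\beta>P$ and iterate along multiples of $M$, starting in $\Omega_0$. By (4) and Lemma 4, $\lim\frac1n\log S_n\le\beta$. ∎

## 3. The splitting

Assume (Gap). Until the end of §6.1 we multiply $g$ by $e^{-P}$, so that $\theta<P=0$.

**Proposition 6.** *There are $\gamma>0$ and measurable projections $\Pi_\omega$, with ranges $E_\omega$ of constant finite dimension $d\ge1$, such that:*

- *(S1) $\Pi_{\sigma\omega}L_\omega=L_\omega\Pi_\omega$, and $L_\omega:E_\omega\to E_{\sigma\omega}$ is bijective.*
- *(S2) $\|\Pi_\omega\|$ is tempered, $\|L^n_\omega\|$ and $\|(L^n_\omega|_{E_\omega})^{-1}\|$ have rate $\le0$, and $\|L^n_\omega(1-\Pi_\omega)\|$ has rate $\le-2\gamma$.*
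- *(S3) $\chi(L^n_\omega f)=0$ if $\Pi_\omega f\ne0$, and $\chi(L^n_\omega f)<0$ otherwise.*

This proves Theorem 2(a). We use the following part of the semi-invertible Oseledets theorem [13].

> Let $\hat B$ be a strongly measurable cocycle on a separable Hilbert space, over an invertible ergodic standard base, with $\log^+\|\hat B\|\in L^1$. Suppose its top exponent $\lambda_1$ exceeds its index of compactness. Then there is a measurable equivariant splitting $\hat E\oplus\hat F$ into closed subspaces with $1\le\dim\hat E<\infty$. The cocycle is bijective on $\hat E$, and all nonzero vectors of $\hat E$ have exponent $\lambda_1$. The exponents on $\hat F$ are bounded by a constant less than $\lambda_1$.

Since $BV$ is not separable, we apply this theorem to a model of $L^M$.

*Proof.* **Step 1: the model.** Use §2.3 with $\theta<\beta<0$, and work over $(\Omega_0,\sigma^M)$. A subscript $k$ denotes the fibre $\sigma^{kM}\omega$, and superscripts denote cocycle iterates.

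Put $v=(1+\sum_Aa_A)^{1/2}$ and omit the intervals with $a_A=0$. Define $W:BV\to\ell^2$ and $V:\ell^2\to BV$ by
$$Wf=v\,\big(a_A^{1/2}f(x_A)\big)_A,\qquad Vc=v^{-1}\sum_Ac_Aa_A^{-1/2}L^M1_A.$$
Then $W$ is compact, $\log^+\|W\|\in L^1$ and $\|V\|\le1$. By (5), $B:=L^M=R+VW$ with $\|R\|\le12r$.

On $\mathbb H=\ell^2(\mathbb N_0,\ell^2)$ define
$$\iota_kc=\sum_{j\ge0}2^{-j-1}\frac{R_{k-1}}{12r_{k-1}}\cdots\frac{R_{k-j}}{12r_{k-j}}\,V_{k-j-1}c_j\in BV,$$
$$\hat R_kc=24r_k\,(0,c_0,c_1,\dots),\qquad G_kf=(2W_kf,0,0,\dots),\qquad\hat B_k=\hat R_k+G_k\iota_k.$$
Then $\|\iota_k\|\le1$, $\iota_{k+1}\hat R_k=R_k\iota_k$ and $B_k=R_k+\iota_{k+1}G_k$. It follows that $\iota_{k+1}\hat B_k=B_k\iota_k$. Telescoping gives
$$B^n_0=R^n_0+\iota_n\sum_{j<n}\hat B^{n-1-j}_{j+1}G_jR^j_0,\qquad\hat B^n_0=\hat R^n_0+\sum_{j<n}\hat R^{n-1-j}_{j+1}G_jB^j_0\iota_0.\tag{6}$$

By (4), $\|R^n\|$ and $\|\hat R^n\|$ have negative rate. By Lemmas 4 and 5, $\|B^n\|$ has rate $\le0$. The second identity in (6) shows that $\hat B$ has negative index of compactness and top exponent at most $0$. The first shows that the top exponent is not negative, since $P=0$.

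**Step 2: bounds in the model.** Apply the Oseledets theorem. Let $\hat\Pi$ be the projection onto $\hat E$ along $\hat F$, and put $d=\dim\hat E$ and $U=\hat B|_{\hat E}$.

All exponents of $U$ vanish, so $\log|\det U|$ is integrable with mean zero. Since $\|(U^n)^{-1}\|\le\|U^n\|^{d-1}/|\det U^n|$, the inverses have rate $\le0$, and $\log^+\|U^{-1}\|\in L^1$. The identity $\hat\Pi_k=U_k^{-1}\hat\Pi_{k+1}\hat B_k$ and Lemma 4(c) show that $\|\hat\Pi\|$ is tempered. By Banach–Steinhaus on $\hat F$ and Lemma 4(b), $\|\hat B^n(1-\hat\Pi)\|$ has negative rate.

**Step 3: return to $BV$.** The series
$$\Phi_k=\sum_{j\ge0}(U^{j+1}_k)^{-1}\hat\Pi_{k+j+1}G_{k+j}R^j_k:\ BV\to\hat E_k$$
converges and has tempered norm. Substituting $G\iota=\hat B-\hat R$ makes $\Phi_k\iota_k$ telescope to $\hat\Pi_k$. Consequently
$$\hat B_k\Phi_k=\hat\Pi_{k+1}G_k+\Phi_{k+1}R_k=\Phi_{k+1}B_k.$$
So $\Pi_k=\iota_k\Phi_k$ is an equivariant projection of rank $d$. On its range, the inverse of $B^n_0$ is $\iota_0(U^n_0)^{-1}\Phi_n$, which has rate $\le0$. By (6),
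$$(1-\Pi_n)B^n_0=(1-\Pi_n)R^n_0+\iota_n\sum_{j<n}\hat B^{n-1-j}_{j+1}(1-\hat\Pi_{j+1})G_jR^j_0,$$
and this has negative rate.

**Step 4: all times.** At time $kM+i$, with $0<i<M$, use the projection $L^i(B_k|_{E_k})^{-1}\Pi_{k+1}L^{M-i}$. As $\|L\|$ is tempered, (S1) and (S2) hold along the whole orbit.

These properties determine the projections. The kernel consists of the functions whose iterates decay exponentially. The range consists of the functions having preimages of norm at most $e^{o(n)}$ under $L^n_{\sigma^{-n}\omega}$. The construction is therefore independent of the starting point in $\Omega_0$, and defines $\Pi_\omega$ almost everywhere.

Finally, $\|\cdot\|$ and $\|\cdot\|_\infty$ are equivalent on $E_\omega$ with a measurable constant. By recurrence this constant is bounded along a subsequence of the forward orbit. So (S2) gives (S3). ∎

## 4. Triangular form

An *extension* is an invertible ergodic standard system that factors onto the current base. We pull back all objects and keep the notation $\omega,\sigma$. Proposition 6 remains true. From now on a subscript $n$ denotes the fibre $\sigma^n\omega$.

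An *invariant ideal* is a Borel family of closed subspaces $N_\omega\subset BV$ such that $L_\omega N_\omega\subset N_{\sigma\omega}$, and such that $u\in BV$, $f\in N_\omega$ and $|u|\le|f|$ imply $u\in N_\omega$. Such a subspace is also stable under multiplication by $BV$ functions.

**Lemma 7.** *If $N$ is an invariant ideal, then $\Pi N=E\cap N$. This space has constant dimension, and $L$ maps it bijectively from fibre to fibre.*

*Proof.* The dimension of $\Pi_\omega N_\omega$ is nondecreasing along orbits, hence constant. So $L$ is bijective on these spaces. Choose a measurable $c$ such that each $v\in\Pi_\omega N_\omega$ equals $\Pi_\omega f$ for some $f\in N_\omega$ with $\|f\|\le c(\omega)\|v\|$.

Given $v\in\Pi_\omega N_\omega$, choose such an $f_n$ for $(L^n_{\sigma^{-n}\omega}|_E)^{-1}v$. Then $L^nf_n\in N_\omega$ and $L^nf_n-v=L^n(1-\Pi)f_n$. By (S2), this tends to zero along a subsequence on which $c(\sigma^{-n}\omega)$ is bounded. Hence $v\in N_\omega$. ∎

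Call a Borel family of positive linear functionals $\nu_\omega$ on $N_\omega$ *leading* if

- $\nu=\nu\circ\Pi$;
- the restriction of $\nu$ to $E\cap N$ has norm one;
- $\nu_{\sigma\omega}\circ L_\omega=\lambda_\omega\nu_\omega$ for some $\lambda_\omega>0$.

In that case
$$\|\nu\|\le\|\Pi\|,\qquad\|(L^n|_E)^{-1}\|^{-1}\le\lambda^{(n)}\le\|L^n\|.\tag{7}$$
So $\lambda^{(n)}$ and $1/\lambda^{(n)}$ have rate $\le0$. By Birkhoff's theorem, $\log\lambda$ is integrable with mean zero. We write $\tilde L=L/\lambda$. Since $|Lf|\le L|f|$, the *null ideal* $\{f\in N:\nu(|f|)=0\}$ is again an invariant ideal.

**Lemma 8.** *Let $N$ be an invariant ideal with $E\cap N\ne0$. Over some extension there is a leading functional $\nu$ on $N$ such that*
$$\nu(|v|)=|\nu(v)|\qquad\text{for all }v\in E\cap N.\tag{8}$$

*Proof.* **Step 1: a leading functional exists.** The convex cone $\{\Pi f:0\le f\in N\}$ is not all of $E\cap N$. Otherwise there would be $f,f'\ge0$ with $\Pi f=-\Pi f'\ne0$, and $0\le L^nf\le L^n(f+f')$ would contradict (S3).

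So the norm-one functionals on $E_\omega\cap N_\omega$ that are nonnegative on this cone form a nonempty random compact set $K_\omega$. The maps $\ell\mapsto\ell L_\omega/\|\ell L_\omega\|$ are homeomorphisms between the dual unit spheres, and they send $K_{\sigma\omega}$ into $K_\omega$. A forward invariant random compact set of a fibrewise continuous skew product carries an invariant measure over the base measure [14, §1.6]. An ergodic component of this measure is an extension. Over it, $\nu=\ell\circ\Pi$ is a leading functional.

Let $N'$ be its null ideal. Then $N/N'$ is a vector lattice with norm $\nu(|\cdot|)$. Let $Q\cong(E\cap N)/(E\cap N')$ be the image of $E\cap N$ in it. By Lemma 7, $Q$ has constant dimension $s\ge1$, and $\tilde L:Q_\omega\to Q_{\sigma\omega}$ is a bijection of norm at most one.

**Step 2: $\tilde L$ is an isometry on $Q$.** Let $\Delta_\omega\in(0,1]$ be the fraction of the volume of the unit ball of $Q_{\sigma\omega}$ occupied by the image of the unit ball of $Q_\omega$. The norm $\nu(|\cdot|)$ is equivalent to the quotient norm of $(E\cap N)/(E\cap N')$, with a measurable constant $c(\omega)$. By (S2) and (7),
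$$\Delta^{(n)}_\omega\ge\big(c(\omega)\,c(\sigma^n\omega)\,e^{o(n)}\big)^{-s}.$$
Recurrence and Birkhoff's theorem give $\int\log\Delta=0$, so $\Delta=1$. A closed subset of a ball with full volume is the whole ball. Hence $\tilde L$ is an isometry.

**Step 3: $Q$ is a sublattice.** Let $v\in E_\omega\cap N_\omega$. Put $v_{-n}=(\tilde L^n_{\sigma^{-n}\omega}|_E)^{-1}v$ and $w^n=\tilde L^n|v_{-n}|$. Then $w^n\ge|v|$, and Step 2 gives $\nu(w^n)=\nu(|v|)$. So $w^n-|v|\in N'$.

By (S2), $(1-\Pi)w^n\to0$. The space $N'$ is closed and, by Lemma 7, stable under $1-\Pi$. Therefore
$$|v|-\Pi|v|\in N'.\tag{9}$$
Thus $Q$ is a finite-dimensional normed vector lattice, and so it is lattice isomorphic to $\mathbb R^s$ [11, Ch. II]. It has a basis of disjoint positive vectors of norm one, unique up to order.

We have $\tilde L|v|\ge|\tilde Lv|$, and both sides have the same $\nu$-value by Step 2. So $\tilde L$ is a lattice isometry on $Q$, and it permutes these bases.

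**Step 4: $\Pi$ is positive modulo $N'$.** Let $0\le f\in N$ and $v=\Pi f$. By Step 2, (S2) and (7),
$$\nu(|v|)=\nu_n(|\tilde L^nv|)\le\nu_n(\tilde L^nf)+o(1)=\nu(v)+o(1).$$
So the class of $v$ in $Q$ is nonnegative.

**Step 5: choose one coordinate.** The pairs $(\omega,b)$, with $b$ a basis vector of $Q_\omega$, form an $s$-point skew product. Pass to one of its ergodic components. Let $\nu'(f)$ be the $b$-coordinate of the class of $\Pi f$. This functional is equivariant by Step 3 and positive by Step 4. It satisfies (8) by (9). Rescale it to have norm one on $E\cap N$. ∎

By (8), the null ideal of $\nu$ meets $E$ exactly in the kernel of $\nu|_{E\cap N}$. Apply Lemma 8 a total of $d$ times, starting from $BV$. We obtain an extension $\Omega'$ and invariant ideals
$$BV=N^0\supset N^1\supset\dots\supset N^d,\qquad\dim(E\cap N^j)=d-j.$$
Here $N^j$ is the null ideal of a leading functional $\nu^j$ on $N^{j-1}$, with multiplier $\lambda^j$.

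Choose measurably $e^j\in E\cap N^{j-1}$ with $\|e^j\|=\nu^j(e^j)=1$, and put $q^j=|e^j|$. Then $\|q^j\|\le1$. By (8), $q^j-e^j\in N^j$. Consequently, for $f\in N^{j-1}$,
$$\nu^j(q^j)=1,\qquad\Pi f-\nu^j(f)q^j\in N^j,\qquad L_\omega q^j_\omega-\lambda^j_\omega q^j_{\sigma\omega}\in N^j_{\sigma\omega}.\tag{10}$$

## 5. Proof of Theorem 2

### 5.1 The measures

For $u\in N^{j-1}$, let $u\nu^j$ denote the functional $f\mapsto\nu^j(fu)$ on $BV$.

**Lemma 9.** *If $0\le u\in N^{j-1}_\omega$, then $u\nu^j$ is a finite non-atomic measure carried by $\{u>0\}\cap X_\omega$, and*
$$(T^n_\omega)_*(u\nu^j)=(\tilde L^nu)\,\nu^j_n.\tag{11}$$

*Proof.* By (3) and (7), for every interval $J$,
$$\nu^j(1_Ju)\le e^{o(n)}\|u\|\sum_{Z\in\mathcal Z^n_\omega}\|g^{(n)}\|_{Z\cap J}.$$
Take $J=\{x\}$, or let $s\downarrow0$ in $J=(x,x+s)$ or $J=(x-s,x)$. By dominated convergence, at most one cylinder contributes in the limit. The variation of a $BV$ function on such a $J$ tends to zero. So the limit of the sum is at most $\|g^{(n)}\|_\infty$.

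Now let $n\to\infty$ and use $\theta<0$. We get $\nu^j(1_{(x-s,x+s)}u)\to0$ as $s\downarrow0$. Thus $u\nu^j$ agrees on step functions with a non-atomic Stieltjes measure. By positivity and uniform approximation, the two agree on $BV$.

Next, $\operatorname{var}u=\operatorname{var}\min(u,s)+\operatorname{var}(u-s)^+$. Lower semicontinuity of variation then gives $\|\min(u,s)\|\to0$ as $s\downarrow0$. Hence
$$(u\nu^j)\{u=0\}\le\nu^j\big(u(1-u/s)^+\big)\le\nu^j(\min(u,s))\to0.$$

For $Z\in\mathcal Z^n_\omega$ and $f\in BV$, we have $1_Z\,f\circ T^n\in BV$ and $L^n(1_Zu\,f\circ T^n)=fL^n(1_Zu)$. So (11) holds for $1_Zu$. The series $\sum_ZL^n(1_Zu)$ converges to $L^nu$ in $BV$. Taking $f=1$ shows that the cylinders carry all the mass of $u\nu^j$, and (11) follows.

Finally, $L^n(1_Zu)$ vanishes on $T^n(Z\setminus X_{\omega,n})$. By the last two paragraphs, $Z\setminus X_{\omega,n}$ is null. ∎

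Define probabilities $\mu^j=q^j\nu^j$ over $\Omega'$. They are invariant by (10) and (11). If $i<j$, then $q^j\in N^i$, so $\mu^i(q^j)=0$, whereas $\mu^j\{q^j>0\}=1$. So these measures are mutually singular.

For $f\in BV$ put $u=(f-\mu^j(f))q^j$. Then $\Pi u\in N^j$ by (10). By (11), the correlation in Theorem 2(b) is at most
$$\|F\|_\infty\,\nu^j_n(|\tilde L^n(1-\Pi)u|)\le2\|F\|_\infty\|f\|\cdot\|\Pi_n\|\,\|L^n(1-\Pi)\|\,\|(L^n|_E)^{-1}\|.$$
The product of the last three norms depends only on the point of $\Omega$, and has rate $\le-2\gamma$.

In the basis $e^1,\dots,e^d$, the map $v\mapsto\Pi(fv)$ is triangular with diagonal entries $\mu^j(f)$. So its characteristic polynomial is $\prod_j(z-\mu^j(f))$. If two lists of functionals give the same polynomial for every $f$, they differ by a permutation, because $BV$ is not a finite union of proper subspaces. The set $\{\mu^1,\dots,\mu^d\}$ therefore depends only on the point of $\Omega$.

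Sort this set by a fixed Borel linear order on probability measures. This gives the $\mu_{\omega,i}$ and $\pi_\omega$, and proves (b).

The measures (2) are precisely the measures over $\Omega$ whose lifts to $\Omega'$ are convex combinations of the $\mu^j$ with constant coefficients. This follows from mutual singularity and the ergodicity of $\Omega'$.

By decay of correlations, a bounded invariant function is almost everywhere constant with respect to each $\mu_{\omega,i}$. Hence (2) is ergodic if and only if $p$ defines an ergodic measure for $(\omega,i)\mapsto(\sigma\omega,\pi_\omega i)$. There are at most $d$ such vectors $p$.

### 5.2 The variational inequality and its attainment

For admissible $\eta$, Jensen's inequality gives
$$\operatorname{Ent}(\eta_\omega,\mathcal Z^n_\omega)+\int\log g^{(n)}_\omega\,d\eta_\omega\le\log S_n(\omega).$$
The case $n=1$ shows that $\operatorname{Ent}(\eta_\omega,\mathcal Z_\omega)$ is integrable, so $h(\eta)$ exists by Kingman's theorem. Lemma 5 then gives, with or without (Gap),
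$$h(\eta)+\int\log g\,d\eta\le P.\tag{12}$$

Let $\mathcal D_\omega$ be finite interval partitions with $\log\#\mathcal D\in L^1$, and put $\mathcal A=\mathcal Z\vee\mathcal D$. By monotonicity, each $Z\in\mathcal Z^n_\omega$ contains at most $\sum_{i<n}\#\mathcal D_{\sigma^i\omega}=e^{o(n)}$ elements of $\mathcal A^n_\omega$. So $\mathcal A$ gives the same entropy as $\mathcal Z$. In particular, $h$ is the usual fibre entropy.

Suppose that $\mu^j$ is admissible, or that $\log^+\#\mathcal Z\in L^1$. In either case $\operatorname{Ent}(\mu^j_\omega,\mathcal Z_\omega)$ is integrable. Given $\delta>0$, cut $I$ as in §2.3 to obtain $\mathcal D$ with $\operatorname{var}_Dg\le\delta$ on each element. For $x\in A\in\mathcal A^n_\omega$, (3) and (7) give
$$\mu^j_\omega(A)\le e^{o(n)}\|g^{(n)}\|_A\le e^{o(n)}\prod_{i<n}\big(g_{\sigma^i\omega}(T^i_\omega x)+2\delta\big).$$
Take logarithms, integrate against $\mu^j_\omega$, and apply Birkhoff's theorem. This yields
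$$h(\mu^j)+\int\log(g+2\delta)\,d\mu^j\ge0.$$
Letting $\delta\downarrow0$ shows that $\mu^j$ is admissible and is an equilibrium state over $\Omega'$. By concavity of entropy and (12), every admissible measure (2) is an equilibrium state.

### 5.3 There are no other equilibrium states

Work over $\Omega'$. Define the tempered function
$$C=\|\Pi\|+\sum_{n\ge0}e^{\gamma n}\|L^n(1-\Pi)\|\max\big(1,\|(L^n|_E)^{-1}\|\big)\ \ge1.$$
Let $\psi:\Omega'\to BV$ be Borel with $C\|\psi\|\le1$. For small $t>0$, the weight $g(1+t\psi)$ satisfies (Int). Its operator $L_tf=L(f+t\psi f)$ preserves every $N^j$. We claim that its pressure satisfies
$$P_t\le t\max_j\int\psi\,d\mu^j+t^{3/2}.\tag{13}$$

Fix $j\le d$ and drop the superscript on $\nu,\mu,q,\lambda$. For $f\in N^{j-1}$ put
$$[f]=\operatorname{dist}(f,N^j),\qquad\langle f\rangle=\sum_{n\ge0}e^{\gamma n}\,[\tilde L^n(1-\Pi)f].$$
Both $\nu$ and $\langle\cdot\rangle$ vanish on $N^j$. Using (10), we obtain
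$$\langle\tilde Lf\rangle\le e^{-\gamma}\langle f\rangle,\qquad[f-\nu(f)q]\le\langle f\rangle,\qquad[f]\le|\nu(f)|+\langle f\rangle\le C[f].$$
Since $[\psi f]\le\|\psi\|[f]$, it follows that
$$|\nu(\psi f)-\mu_\omega(\psi_\omega)\nu(f)|\le\langle f\rangle,\qquad\langle\psi f\rangle\le|\nu(f)|+\langle f\rangle.$$
Consider the norm $|f|_t=|\nu(f)|+\sqrt t\,\langle f\rangle$ on $N^{j-1}/N^j$. For $t$ small, depending only on $\gamma$,
$$\begin{aligned}\lambda^{-1}|L_tf|_t&\le\big(1+t\mu_\omega(\psi_\omega)+t^{3/2}\big)|\nu(f)|+\big(\sqrt t+e^{-\gamma}(1+t)\big)\sqrt t\,\langle f\rangle\\&\le\big(1+t\mu_\omega(\psi_\omega)+t^{3/2}\big)|f|_t.\end{aligned}$$
So $L^n_t$ has rate $\le t\int\psi\,d\mu^j+t^{3/2}$ on $N^{j-1}/N^j$.

On $N^d\subset\ker\Pi$, use $\langle f\rangle=\sum_ne^{\gamma n}\|L^nf\|$. Then $\langle L_tf\rangle\le e^{-\gamma}(1+t)\langle f\rangle$. The rate there is at most $t-\gamma$, which is below the right side of (13) for small $t$.

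These bounds combine along the filtration. Given $f\in N^{j-1}$, put $u_0=f$. For $n\ge1$ choose $u_n\equiv L^n_tf$ modulo $N^j$ with $\|u_n\|\le2[L^n_tf]$. Then
$$L^n_tf=u_n+\sum_{k=1}^nL_t^{n-k}(L_tu_{k-1}-u_k),\qquad L_tu_{k-1}-u_k\in N^j.$$
So a rate bound valid on both $N^j$ and $N^{j-1}/N^j$ is valid on $N^{j-1}$. Downward induction proves (13).

Let $\eta$ be the lift of an equilibrium state. Inequality (12) for the new weight gives
$$P_t\ge\int\log(1+t\psi)\,d\eta\ge t\int\psi\,d\eta-t^2.$$
Letting $t\downarrow0$ in (13), we find
$$\int\psi\,d\eta\le\max_j\int\psi\,d\mu^j.$$
By scaling, this holds on the vector space of all $\psi$ for which $C\|\psi\|$ is bounded. On that space $\eta$ vanishes on the common kernel of the $\mu^j$, so it is a linear combination of them. By separation in finite dimensions, it is a convex combination. These test functions determine measures, so $\eta$ has the form (2). This completes the proof of (c) and (d). ∎

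## 6. Proof of Theorem 1

### 6.1 Sufficiency

A $BV$ function $u$ has only countably many discontinuities. So if $\{u>0\}$ carries a non-atomic probability, then $\inf_Ju>0$ for some interval $J$ of positive measure.

Suppose $d\ge2$. Choose such a $J$ for $q^2$ and $\mu^2$. Then $1_J\in N^1$, and $\nu^2(1_J)\ge\mu^2(J)>0$. So $\Pi1_J\ne0$, and $\chi(L^n1_J)=0$ by (S3).

On the other hand, $\nu^1$ is a measure by Lemma 9, and $1\le\nu^1(1)\le\|\Pi\|$. Since $\nu^1_n(L^n1_J)=0$,
$$(\lambda^1)^{(n)}\le\nu^1_n(L^n1)\le\|\Pi_n\|\,\big\|1_{\{L^n1_J=0\}}L^n1\big\|_\infty.$$
Both alternatives in (Irr) fail. Hence (Irr) forces $d=1$.

Put $\nu=\nu^1/\nu^1(1)$ and $q=\Pi1$. Then $\Pi f=\nu(f)q$, so $\nu$ and $q$ are defined over $\Omega$. They satisfy the RPF identities with $\lambda_\omega=\nu_{\sigma\omega}(L_\omega1)$. This multiplier is cohomologous to $\lambda^1$ and is at most $\|L_\omega\|$. By Lemma 4(c), $\log\lambda$ is integrable with mean zero.

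Now (S2) gives (1) in the $BV$ norm with a tempered constant. It also gives
$$q_\omega=\lim_nL^n_{\sigma^{-n}\omega}1\big/\lambda^{(n)}_{\sigma^{-n}\omega}\ge0.$$
Thus $q\nu=\mu^1$, and assertions 1 and 4 follow from §5.1.

Let $\nu'$ be conformal with $\int\log\lambda'=0$. By (S2) it vanishes on $\ker\Pi$. So $\nu'(f)=\nu(f)\nu'(q)$, and $\nu'=\nu$.

Now assume (Cov), and let $\nu'$ be any conformal measure. Choose $J$ with $\inf_Jq>0$ and $\nu(J)>0$. By (S3), (Cov) applies to $J$. Since $\nu'_n(L^n1)>0$, we get $\nu'_n(L^n1_J)>0$ for some $n$. So $a=\nu'(q)>0$. We have $\lambda'a=\lambda\cdot a\circ\sigma$ and $\lambda'\le\|L\|$. Lemma 4(c) gives $\int\log\lambda'=0$, and hence $\nu'=\nu$.

If $q'$ is as in assertion 3, then
$$(1-\Pi)q'_\omega=L^n(1-\Pi)q'_{\sigma^{-n}\omega}\big/\lambda^{(n)}_{\sigma^{-n}\omega}.$$
By recurrence, the right side tends to zero along a subsequence. So $q'=\Pi q'=q$.

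### 6.2 Necessity

Assume the RPF property. Then
$$\lambda^{(n)}\le\|L^n1\|_\infty\le\lambda^{(n)}\big(\|q_n\|_\infty+C(\omega)\big).$$
By recurrence, $P=\int\log\lambda$, which is finite. Applying (1) to $f=1_{\{x\}}$ gives $g^{(n)}(x)\le3C\kappa^n\lambda^{(n)}$ for all $x$. This proves (Gap).

If $\nu(J)=0$, then (1) gives the first alternative in (Irr). If $\nu(J)>0$, apply (1) to $f=1-1_J/\nu(J)$. On $\{L^n1_J=0\}$ we have $L^nf=L^n1$, which gives the second alternative. By the uniqueness proved in §6.1, the given triple $(\lambda,\nu,q)$ is the one constructed there. ∎

## 7. Proof of Theorem 3

We drop the normalization $P=0$, so that $\int\log\lambda^j=P$.

**(a)** The space $E\cap N^{d-1}$ is a line, so $Le^d=\lambda^de^d_{\sigma\omega}$. Hence $Lq^d\ge\lambda^dq^d_{\sigma\omega}$. The function $q^d$ has positive infimum on some nondegenerate interval, so $a=\nu^c(q^d)>0$. Conformality gives $\lambda^d\cdot a\circ\sigma\le\lambda^ca$. By Lemma 4(c), $1/a$ is tempered. Since $q^d\le1$,
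$$(\lambda^d)^{(n)}a(\sigma^n\omega)\le\nu^c_n(L^n1)\le\|L^n1\|_\infty.$$
The middle term equals $(\lambda^c)^{(n)}\nu^c_\omega(X_{\omega,n})$. This proves the formula.

Under (Irr), $q$ is a positive multiple of $q^d$. For Borel $F\ge0$,
$$\int_{X_{\omega,n}}F\circ T^n_\omega\;q^d\,d\nu^c_\omega=\frac{(\lambda^d)^{(n)}}{(\lambda^c)^{(n)}}\int F\,q^d_n\,d\nu^c_n.$$
Taking $F=1$ shows that the normalized measure $\eta$ is well defined and has the stated escape rate. Taking $F=1_{A\setminus H_{\sigma^n\omega}}$ gives conditional invariance:
$$\eta_\omega\big((T_\omega^n)^{-1}A\mid X_{\omega,n+1}\big)=\eta_{\sigma^n\omega}(A).$$

**(b)** Each $g_t$ satisfies (Int). We have $P(0)\ge0$, and for $s,t\ge0$
$$-s\int\|\varphi_\omega\|_\infty\,dm\le P(t+s)-P(t)\le s\,\theta(1).$$
So $t_*$ exists and is unique. Write $w=g_1$. Then $w^{(n)}=1/|(T^n)'|$ a.e. on each $n$-cylinder.

*Upper bound.* Let $t>t_*$ and $0<\ell<1$. For each $x\in X_\omega$, take the first cylinder $Z\in\mathcal Z^n_\omega$ containing $x$ with $\sup_Zw^{(n)}\le\ell$. These cylinders have length at most $\ell$, and their parents have $\sup w^{(n-1)}>\ell$. Their number is therefore at most
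$$\ell^{-t}\sum_{n\ge0}\#\mathcal Z_{\sigma^n\omega}\sum_{Z\in\mathcal Z^n_\omega}\sup_Z(w^{(n)})^t.$$
The series converges by Lemma 5, because $P(t)<0$. So the upper box dimension is at most $t$.

*Lower bound.* Let $0<t<t_*$. Then $\theta(t)=t\theta(1)<0<P(t)$, so (Gap) holds for $g_t$. The measure $\nu=\nu^1$, taken at a point of $\Omega'$ above $\omega$, is nonzero and carried by $X_\omega$. By (7), every interval $A$ inside an $n$-cylinder satisfies
$$\nu(A)\le C_1e^{-nP(t)/2}\sup_A(w^{(n)})^t.\tag{14}$$

Choose $\delta>0$ with $(1+t)\delta<P(t)/2$. Refine $\mathcal Z$ to $\mathcal A$ so that $\operatorname{var}_A\varphi\le\delta$ on each element and $\log\#\mathcal A\in L^1$. Choose $M$ with $\log3<M\delta$.

Let $b_\epsilon(\omega)$ be the largest number of elements of $\mathcal A^M_\omega$ met by an interval of length less than $\epsilon$. As $\epsilon\downarrow0$, it decreases to a limit at most $3$. By dominated convergence, we can fix $\epsilon$ so that $\log b_\epsilon$ has mean less than $M\delta$ on each ergodic component of $\sigma^M$. Then
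$$\prod_{0\le i<n/M}b_\epsilon(\sigma^{iM}\omega)\le C_2e^{\delta n}.\tag{15}$$

Let $J$ be an interval of length $\ell>0$. For $x\in J\cap X_\omega$, let $A_n(x)$ be the element of $\mathcal A^n_\omega$ containing $x$. Let $n(x)$ be the least $n\ge0$ such that
$$\sup_{A_n(x)}w^{(n)}\le e^{\delta n}\ell/\epsilon.$$
For $k<n(x)$, the oscillation bound on $\varphi$ gives $\inf_{A_k(x)}w^{(k)}>\ell/\epsilon$. So the interval $T^k(J\cap A_k(x))$ has length less than $\epsilon$.

Count itineraries in blocks of length $M$. The number of distinct sets $A_n(x)$ with $n(x)=n$ is at most the product in (15). By (14),
$$\nu(J)\le C_1C_2(\ell/\epsilon)^t\sum_{n\ge0}e^{n((1+t)\delta-P(t)/2)}=C_3\ell^t,$$
with $C_3$ independent of $J$. The mass distribution principle gives $\dim_HX_\omega\ge t$. Let $t\to t_*$ in both bounds. ∎

## 8. Comparison with [1], and examples

**Proposition 10.** *The hypotheses of [1, Theorem A] imply (Int), (Gap) and (Cov).*

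*Proof.* Those hypotheses include $\log\#\mathcal Z\in L^1$ and $\log\|g\|_\infty\in L^1$. The functional $\Lambda$ is monotone and superadditive, with $\Lambda(1)=1$. So for $n=1$, at most $1/\delta_{\omega,1}$ of the intervals in §1.2 are not bad. There are then at most $k_\omega=(\xi^{(1)}_\omega+1)(1+1/\delta_{\omega,1})$ intervals in all, and $\operatorname{var}g\le4k_\omega\|g\|_\infty$. Together with (Q2) and (Q3), this gives (Int).

The definition of $\Lambda$ gives $\Lambda_{\sigma\omega}(Lf)\ge\rho_\omega\Lambda_\omega(f)$ for $f\ge0$. Hence $\prod_{i<n}\rho_{\sigma^i\omega}\le\|L^n_\omega1\|_\infty$, and $\int\log\rho\le P$. Since $\xi^{(n)}\ge1$ by (Q2), condition (Q1) implies (Gap).

Suppose the equality in (Cov) fails for $J$ at every $n$. Then $\Lambda(1_J)=0$, so all the intervals of §1.2 contained in $J$ are bad. Thus $J$ meets at most $\xi^{(n)}+2$ of the intervals, and
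$$\|L^n1_J\|_\infty\le(\xi^{(n)}+2)\|g^{(n)}\|_\infty.$$
By (Q1), $\chi(L^n1_J)<P$. This proves (Cov). ∎

Theorem A of [1] also calls the conditionally invariant measure unique. Such uniqueness requires a restriction on the densities, even for deterministic maps [15]. The version proved here is assertion 3 of Theorem 1.

**Example 1: random $\beta$-transformations with an arbitrary end hole.** Let $T_\omega x=\beta_\omega x\bmod1$, with $\log\beta\in L^1$ and $\int\log\beta>0$. Let $H_\omega=[a_\omega,1]$ for any measurable $a_\omega\in(0,1]$. Then, for every weight with this hole that satisfies (Int), the RPF property is equivalent to (Gap).

To see this, assume (Gap) and let $\chi(L^n1_J)=P$. We may take $J$ open. Some surviving image of $J$ must be cut by a discontinuity, since otherwise $\chi(L^n1_J)\le\theta$. From then on, the image contains an interval $[0,c_n)$, where $c_n>0$ and
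$$c_{n+1}=\min\big(1,\beta_{\sigma^n\omega}\min(c_n,a_{\sigma^n\omega})\big).$$
The sets $\{L^n1>0\}=[0,c'_n)$ obey the same recursion, and $c'_n\ge c_n$. Since $\beta^{(n)}_\omega\to\infty$, at some step $c_{n+1}<\beta_{\sigma^n\omega}c_n$. At that step $c_{n+1}=c'_{n+1}$, so (Cov) holds.

For the weights $\beta_\omega^{-t}$ we have $P(t)-\theta(t)=P(0)$. By Theorem 3, the RPF property then holds exactly when $\dim_HX_\omega>0$. The treatment of $\beta$-transformations in [1] assumes, among other things, a full branch outside the hole and $\int\log\lfloor\beta\rfloor>\log3$.

**Example 2: the criterion is strictly weaker than the earlier hypotheses.** Let $I_1=[0,\frac12)$ and $I_2=[\frac12,1)$. Take one map with two surviving branches from $I_1$ onto $I_1$, and three from $I_2$ onto $I_2$. Let $g=1$ on these branches and $g=0$ elsewhere. Then $\theta=0$ and $P=\log3$.

An interval $J$ with $\chi(L^n1_J)=P$ contains a cylinder in $I_2$. Its images eventually contain $I_2$, and $L^n1\le2^n$ outside $I_2$. So (Irr) holds, and hence so does the RPF property. However, (Cov) fails and there is no full branch, so neither [1] nor [3] applies.

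**Example 3: (Gap) alone does not give a conformal measure.** Let $\pi_\omega$ be i.i.d. uniform permutations of $\{1,2\}$. Let $T_\omega$ have two surviving branches from $I_i$ onto $I_{\pi_\omega i}$. Give them weight $2$ for $i=1$ and weight $1$ for $i=2$. Then $\theta=\frac12\log2$ and $P=\frac32\log2$.

Suppose $\nu$ is conformal, and put $w(\omega,i)=\log\big(\nu_\omega(I_i)/\nu_\omega(I_{3-i})\big)$. Then
$$w(\omega,i)=w(\sigma\omega,\pi_\omega i)+(-1)^{i+1}\log2.$$
The map $(\omega,i)\mapsto(\sigma\omega,\pi_\omega i)$ is a Bernoulli shift in the successive values of $i$. The sets $\{w=+\infty\}$ and $\{w=-\infty\}$ are invariant, disjoint and of equal measure, so they are null. The increments of a simple random walk would therefore be a measurable coboundary, and its partial sums would be tight. This is impossible. Theorem 2 still applies to this system.
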